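# Calogero–Moser cellular characters at singular points

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper studies the characters carried by the attracting set of a Calogero–Moser space. We prove that, for every complex reflection group and every parameter, they form a basis of a lattice that can be computed from character tables.

Let $W$ be a finite reflection group on a complex vector space $V$. Etingof and Ginzburg [EG] attach to a parameter $c$ a normal affine variety $\mathcal Z$, with an action of $\mathbb C^\times$ and a finite morphism $\Upsilon$ to $V/W\times V^*/W$. Bonnafé and Rouquier [BR1] use the ramification of $\Upsilon$ to define two-sided and left cells in $W$. The two-sided cells correspond to the fixed points of $\mathcal Z$. The left cells are permuted by a decomposition group, whose orbits correspond to the irreducible components $L$ of the attracting set. Each $L$ carries a character $\gamma_L$ of $W$, called *cellular*.

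The main theorem of [BR1] (Théorème 14.4.1) treats a smooth fixed point: a single component passes through it, and its character is irreducible. The later book [BR2] keeps the smoothness hypothesis. At singular points, cellular characters have been computed in examples, among them the dihedral groups [Bon], the groups $G(\ell,1,2)$ [Lac], and the spetsial groups of rank two at the spetsial parameter [BT].

We remove this hypothesis. Truncated induction along chains of parabolic subgroups produces what we call *tower characters*. We show that the cellular characters form a $\mathbb Z$-basis of the group that these generate, and that this group is a direct summand of $\mathbb Z\operatorname{Irr}(W)$. The theorem of Bonnafé and Rouquier is the case of a family with one element, and we also prove its converse. No classification is used.

We then determine the basis itself when the symplectic leaf of the fixed point has codimension at most $4$, the smooth case being codimension $0$. This covers all groups of rank two at all parameters. The group $G_{25}$ shows that the bound $4$ is optimal for this description.

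**Comment.** The model for these statements is Lusztig's description of left cell characters as constructible characters [Lus, Chapter 22]; see [MR] for complex reflection groups. Towers of parabolic subgroups and their Jucys–Murphy elements appear in [CD]. For $G(\ell,1,n)$, the comparison of cellular characters with Jucys–Murphy eigenspaces goes back to [Lac].

## Summary

For a parabolic subgroup $W'$ of $W$, put
$$\omega_{W'}=\sum_{s\in\operatorname{Ref}(W')}\det(s)\,c_s\,s ,$$
where $\operatorname{Ref}(W')$ is its set of reflections. This element is central in $\mathbb CW'$. Write $V_\chi$ for a representation affording $\chi$.

> **Definition.** Let $1=W_0\subset\dots\subset W_r=W$ be a maximal chain of parabolic subgroups and let $\zeta_1,\dots,\zeta_r\in\mathbb C$. The associated *tower character* is
> $$\sum_{\chi\in\operatorname{Irr}(W)}\dim\{x\in V_\chi\mid \omega_{W_i}x=\zeta_ix\text{ for all }i\}\cdot\chi .$$
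> We write $\mathcal T$ for the subgroup of $\mathbb Z\operatorname{Irr}(W)$ generated by the tower characters.

**Sections 1–3. The lattice of cellular characters.** Our main result holds for all $W$ and all complex parameters $c$.

> **Theorem 1.** *The family $(\gamma_L)$, indexed by the irreducible components of the attracting set, is a $\mathbb Z$-basis of $\mathcal T$. Every tower character is a sum of cellular characters, and $\mathcal T$ is a direct summand of $\mathbb Z\operatorname{Irr}(W)$.*

For a two-sided cell $\Gamma$, write $z_\Gamma$ for its fixed point and $\operatorname{Irr}_\Gamma(W)$ for its family. Write $[C]$ for the character of a left cell $C$, and $D_c^{\rm left}$ for the decomposition group.

> **Corollary 2.**
>
> (a) *Two left cells have the same character if and only if they are conjugate under $D_c^{\rm left}$.*
>
> (b) *The multiplicities in a cellular character have greatest common divisor $1$.*
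>
> (c) *$D_c^{\rm left}$ is transitive on the left cells in $\Gamma$ if and only if the projection of $\mathcal T$ to $\mathbb Z\operatorname{Irr}_\Gamma(W)$ has rank one. In that case $\Gamma$ contains $d=\gcd\{\chi(1)\mid\chi\in\operatorname{Irr}_\Gamma(W)\}$ left cells, and each satisfies*
> $$[C]=\frac1d\sum_{\chi\in\operatorname{Irr}_\Gamma(W)}\chi(1)\chi,\qquad |C|=\frac{|\Gamma|}{d}.$$

The family of a smooth point is a singleton [Gor], so (c) contains [BR1, Théorème 14.4.1].

**Section 4. Families and smoothness.** Call two irreducible characters *linked* if they occur in a common cellular character.

> **Theorem 3.** *The families are the classes of the equivalence relation generated by linkage. The point $z_\Gamma$ is smooth if and only if all the cellular characters of $\Gamma$ are irreducible.*

**Section 5. Leaves of small codimension.** A nonzero character in $\mathcal T$ is *minimal* if it is not the sum of two nonzero characters in $\mathcal T$. Here characters have nonnegative multiplicities.

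> **Theorem 4.** *Assume that the symplectic leaf through $z_\Gamma$ has codimension at most $4$. Then every cellular character of $\Gamma$ has a constituent of multiplicity one which occurs in no other cellular character. The cellular characters of $\Gamma$ are exactly the minimal characters supported on $\operatorname{Irr}_\Gamma(W)$. If one of them is irreducible, then $z_\Gamma$ is smooth.*

**Section 6. Examples.** The description by minimal characters fails in codimension $6$. Corollary 2(b) cannot be sharpened to say that the constituent of minimal $\mathbf b$-invariant has multiplicity one.

## 1. Cycles of Verma modules

> **Notation.** Put $n=\dim V$, $\varepsilon=\det$ and $e=|W|^{-1}\sum_w w$. The parameter $c$ is a conjugation-invariant function $\operatorname{Ref}(W)\to\mathbb C$. For each reflection $s$, choose a linear form $\alpha_s$ defining its hyperplane, and let $V^{\rm reg}$ be the complement of these hyperplanes. Let $\tilde{\mathbf H}$ be the quotient of $\mathbb C[[T]]\otimes(\mathrm T(V\oplus V^*)\rtimes W)$ by
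> $$[x,x']=[y,y']=0,\qquad [y,x]=T\langle y,x\rangle+\sum_s c_s\langle s(y)-y,x\rangle s$$
> for $x,x'\in V^*$ and $y,y'\in V$. Put $\mathbf H=\tilde{\mathbf H}/T\tilde{\mathbf H}$, let $Z$ be its centre, and let $\mathcal Z=\operatorname{Spec}Z$. We grade these algebras by $\deg V^*=1$, $\deg V=-1$ and $\deg W=\deg T=0$.

### 1.A. Background

We use the following facts from [EG], [Gor] and [BR1, Chapters 5, 9 and 11–14].

Multiplication identifies $\mathbf H$ with $\mathbb C[V]\otimes\mathbb CW\otimes\mathbb C[V^*]$, and likewise for $\tilde{\mathbf H}$ over $\mathbb C[[T]]$. The algebra $\mathbf H$ is finite over $Z$, and $z\mapsto ze$ identifies $Z$ with $e\mathbf He$. The variety $\mathcal Z$ is irreducible and normal, and $\Upsilon$ is finite and flat.

The grading gives an action of $\mathbb C^\times$ on $\mathcal Z$ covering $t\cdot(v,v^*)=(tv,t^{-1}v^*)$. The fixed locus is the finite set $\Upsilon^{-1}(0,0)$. The attracting and repelling sets are
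$$\mathcal Z^{\rm att}=\Upsilon^{-1}(V/W\times0),\qquad \mathcal Z^{\rm rep}=\Upsilon^{-1}(0\times V^*/W).$$
They are the zero sets of $Z_{<0}$ and $Z_{>0}$ respectively. By a *component* we mean an irreducible component of $\mathcal Z^{\rm att}$. A component $L$ contains exactly one fixed point and is finite and surjective over $V/W$. We write $\deg L$ for its degree.

Put $B=\mathbb C[V^*]\rtimes W$. A representation $E$ of $W$ gives a Verma module $\Delta(E)=\mathbf H\otimes_BE$, where $V$ acts on $E$ by zero. The module $\Delta(\chi)$ has a unique graded simple quotient $\mathcal L(\chi)$. If $\chi$ and $\psi$ are in the same family, then a shift of $\mathcal L(\chi)$ is a graded subquotient of $\Delta(\psi)$ [BR1, §13.4].

If $\mathfrak z$ is the prime ideal of $L$, then
$$\gamma_L=\sum_\chi \operatorname{length}_{Z_{\mathfrak z}}\bigl(e\Delta(\chi)\bigr)_{\mathfrak z}\cdot\chi .$$
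The components through $z_\Gamma$ correspond bijectively to the $D_c^{\rm left}$-orbits of left cells in $\Gamma$. The orbit attached to $L$ has $\deg L$ elements, each of character $\gamma_L$ and cardinality $\gamma_L(1)$. Moreover [BR1, §§12.2–12.3],
$$\sum_{L\ni z_\Gamma}\deg L\cdot\gamma_L=\sum_{\chi\in\operatorname{Irr}_\Gamma(W)}\chi(1)\chi. \tag{1.1}$$

The Euler element $\mathbf{eu}=\sum_i x_iy_i+\omega_W$, formed with dual bases, is central of degree $0$. It is therefore constant on each component. It acts on $\Delta(\chi)$ by the scalar $\omega_\chi$ through which $\omega_W$ acts on $V_\chi$. Hence
$$\langle\gamma_L,\chi\rangle\ne0\ \Longrightarrow\ \mathbf{eu}|_L=\omega_\chi. \tag{1.2}$$

Adding a trivial summand $U$ to $V$ multiplies $\mathcal Z$ by $U\times U^*$. This changes neither the cellular characters nor the tower characters.

### 1.B. Gaudin operators

Let $\mathcal O$ be the category of graded $\mathbf H$-modules which are finitely generated over $\mathbb C[V]$. Their degrees are bounded below, so they are supported on $\mathcal Z^{\rm att}$. Let $\operatorname{Cyc}(W)$ be the free abelian group on the components. For $M\in\mathcal O$, let $\operatorname{cyc}(M)\in\operatorname{Cyc}(W)$ record the lengths of $eM$ at their generic points. This is additive in exact sequences. Applying it to Verma modules gives a linear map
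$$\operatorname{cyc}:\mathbb Z\operatorname{Irr}(W)\longrightarrow\operatorname{Cyc}(W),\qquad \alpha\longmapsto\sum_L\langle\gamma_L,\alpha\rangle[L].$$

For $y\in V$ and $v\in V^{\rm reg}$, put
$$D_y(v)=\sum_s\varepsilon(s)c_s\frac{\alpha_s(y)}{\alpha_s(v)}\,s .$$
The Dunkl embedding $\Theta:\mathbf H\to\mathbb C[V^{\rm reg}\times V^*]\rtimes W$ fixes $V^*$ and $W$ and sends $y$ to $y-D_y$. It becomes an isomorphism over $V^{\rm reg}/W$ [BR1, §5.3]. It identifies the corresponding open subset of $\mathcal Z$ with $(V^{\rm reg}\times V^*)/W$, and $\mathbf{eu}$ with the function $\langle v,v^*\rangle$.

A cycle $\xi\in\operatorname{Cyc}(W)$ thus pulls back to a cycle finite over $V^{\rm reg}$. We write $\xi(v)$ for its fibre at $v$, a zero-cycle on $V^*$. Recall that the fibres of an effective cycle which is finite over a smooth variety, and has the same pure dimension, vary continuously and determine the cycle. The next lemma is the description of cellular characters by Gaudin operators given in [BR2].

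**Lemma 1.3.** *The zero-cycle $\operatorname{cyc}(E)(v)$ is the joint spectrum, with multiplicities, of the commuting operators $D_y(v)$ on $E$. If $M\in\mathcal O$ is nonzero and torsion-free over $\mathbb C[V]$, then $\operatorname{cyc}(M)\neq0$.*

*Proof.* Through $\Theta$, the localization of $M$ is a $W$-equivariant coherent sheaf on $V^{\rm reg}\times V^*$. The action of $W$ there is free, and $eM$ gives the descent of this sheaf. This proves the second assertion. For $M=\Delta(E)$ the localization is $\mathbb C[V^{\rm reg}]\otimes E$. The function $y$ acts on it by $\Theta^{-1}(y)$, which is $\mathbb C[V^{\rm reg}]$-linear and agrees with $D_y$ on $1\otimes E$. This proves the first. ∎

### 1.C. Every cycle comes from a virtual character

The following lemma is the analogue at $T=0$ of a standard result of [GGOR].

**Lemma 1.4.** *If $M\in\mathcal O$ is free over $\mathbb C[V]$, it has a finite filtration by shifted Verma modules.*

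*Proof.* The nonzero homogeneous part $E$ of lowest degree is killed by $V$, so we get a map $\Delta(E)\to M$. A basis of $E$ extends to a homogeneous $\mathbb C[V]$-basis of $M$. The map is therefore injective, and its cokernel is free of smaller rank. Conclude by induction. ∎

**Proposition 1.5.** *The map $\operatorname{cyc}:\mathbb Z\operatorname{Irr}(W)\to\operatorname{Cyc}(W)$ is surjective. Consequently $(\gamma_L)$ is a basis of a direct summand of $\mathbb Z\operatorname{Irr}(W)$.*

*Proof.* Let $M\in\mathcal O$. For large $j$, the finite-dimensional $B$-module $M_{\le j}$ generates $M$. So $M$ is a quotient of $\mathbf H\otimes_BM_{\le j}$, which lies in $\mathcal O$ and is free over $\mathbb C[V]$. Iterating and applying Hilbert's syzygy theorem, we obtain a finite resolution of $M$ by objects of $\mathcal O$ that are free over $\mathbb C[V]$. By Lemma 1.4, $\operatorname{cyc}(M)$ comes from a virtual character.

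Now let $\mathfrak z$ be the ideal of a component $L$. It is homogeneous, and $M=\mathbf He/\mathfrak z\mathbf He$ is finite over $\mathbb C[V]^W$, so $M\in\mathcal O$. Since $eM=Z/\mathfrak z$, we have $\operatorname{cyc}(M)=[L]$. This proves surjectivity.

The transpose of a surjection between free abelian groups of finite rank is a split injection. Here it sends the basis dual to $([L])$ to $(\gamma_L)$. ∎

## 2. Parabolic subgroups

> **Notation.** In this section we fix $v_0\in V\setminus\{0\}$. Let $N$ be the stabilizer in $W$ of the line $\mathbb Cv_0$, and let $\nu$ be its character on that line. Put $W'=\ker\nu$, the stabilizer of $v_0$. Choose an $N$-stable complement $V_1$ to $\mathbb Cv_0$, and let $\mathcal Z_1$ be the Calogero–Moser space of $(W',V_1)$ for the restriction of $c$. Let $V^\circ$ be the complement of the reflecting hyperplanes which do not contain $v_0$.

### 2.A. Local structure

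The Calogero–Moser space of $(W',V)$ is $\mathcal Z_1\times T^*(\mathbb Cv_0)$. We need an étale form of the isomorphism of Bezrukavnikov and Etingof [BE], which was used at $T=0$ by Bellamy [Bel].

**Lemma 2.1.** *The identity of $(V^{\rm reg}\times V^*)/W'$ extends to an isomorphism between $\mathcal Z\times_{V/W}V^\circ/W'$ and the part of $\mathcal Z_1\times T^*(\mathbb Cv_0)$ lying over $V^\circ/W'$. It matches the two Euler elements.*

*Proof.* Let $M=\Theta(\mathbf H)\cdot1\subset\mathbb C[V^{\rm reg}\times V^*]$, so that $M\simeq\mathbf He$ and $M^W=Z$. Filter by the degree along $V^*$. The triangular decomposition gives $\operatorname{gr}M=\mathbb C[V\times V^*]$. Define $\Theta'$ and $M'$ in the same way for $(W',V)$, and put $A=\mathbb C[V^\circ]$.

For $f\in A$ and $m\in M$ we have
$$\Theta'(y)(fm)=f\,\Theta'(y)m-\sum_{s\in\operatorname{Ref}(W')}\varepsilon(s)c_s\alpha_s(y)\frac{s(f)-f}{\alpha_s}\,s(m).$$
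The sum lies in $AM$. So does $\Theta'(y)m$, since it differs from $\Theta(y)m$ by terms whose denominators are invertible in $A$. Hence $AM'\subset AM$. Both have associated graded module $\mathbb C[V^\circ\times V^*]$, so they are equal.

It remains to check that $A^{W'}\otimes_{\mathbb C[V]^W}M^W\to(AM)^{W'}$ is bijective. By Steinberg's theorem, the stabilizers of points of $V^\circ$ lie in $W'$. Thus $V^\circ/W'\to V/W$ is étale and $V\times_{V/W}V^\circ/W'=W\times^{W'}V^\circ$. This gives bijectivity on associated graded modules, which suffices.

Finally, both Euler elements equal $\langle v,v^*\rangle$ on the dense open subset. ∎

Let $(u,p)$ be coordinates on $T^*(\mathbb Cv_0)$ with $u(v_0)=1$. Then $\mathbf{eu}=\mathbf{eu}_1+up$. For any $\zeta\in\mathbb C$, it follows that

**(2.2)** *the slice $\{u=1,\ \mathbf{eu}=\zeta\}$ projects isomorphically onto the open subset of $\mathcal Z_1$ lying over $\{v\in V_1\mid v_0+v\in V^\circ\}/W'$.*

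### 2.B. Restriction of cycles

Let $L$ be a component and $\zeta=\mathbf{eu}|_L$. Its inverse image in the slice (2.2) is a locally closed subvariety $L_1$ of $\mathcal Z_1$, finite over the base of the slice. The map $\mathbb C^\times\times L_1\to L$ is étale, so $L_1$ is reduced of pure dimension $n-1$. Put
$$\Omega=\{(v,t)\in V_1\times\mathbb C\mid v_0+tv\in V^\circ\}/W'.$$
Let $\mathcal C_L$ be the closure of
$$\{(t^{-1}\cdot z,\,t)\mid z\in L_1,\ t\ne0\}$$
in the part of $\mathcal Z_1\times\mathbb C$ lying over $\Omega$.

Suppose that $t\to0$ while the image of $t^{-1}\cdot z$ in $V_1/W'$ stays bounded. Then the image of $z$ tends to $0$, so $z$ stays in a compact part of $L_1$. Consequently the image of $t^{-1}\cdot z$ in $V_1^*/W'$ tends to $0$. It follows that $\mathcal C_L$ is finite over $\Omega$, and that its fibre at $t=0$ is supported on $\mathcal Z_1^{\rm att}$.

Define $\partial_{v_0}[L]$ to be the divisor of $t$ on $\mathcal C_L$. This is an effective element of $\operatorname{Cyc}(W')$. Extend $\partial_{v_0}$ linearly.

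**Proposition 2.3.** *We have $\partial_{v_0}\operatorname{cyc}(\alpha)=\operatorname{cyc}(\operatorname{Res}^W_{W'}\alpha)$. If $\partial_{v_0}[L]=\sum_{L'}a_{L,L'}[L']$, then*
$$\operatorname{Ind}_{W'}^W\gamma_{L'}=\sum_La_{L,L'}\gamma_L .$$

*Proof.* Let $v\in V_1$ be regular for $W'$. For small $t\neq0$, the fibre of $\mathcal C_L$ at $(v,t)$ is the image of $[L](v_0+tv)$ under the map $v^*\mapsto t\,v^*|_{V_1}$. Its limit at $t=0$ is $(\partial_{v_0}[L])(v)$.

By Lemma 1.3, $(\partial_{v_0}\operatorname{cyc}(E))(v)$ is therefore the limit of the joint spectra on $E$ of the operators $tD_y(v_0+tv)$, for $y\in V_1$. These converge to the Gaudin operators of $W'$ at $v$. This proves the first formula. The second is its transpose, by Frobenius reciprocity. ∎

## 3. Reduction by the Euler element

> **Hypothesis.** Until §3.C we assume $V\neq0$ and $V^W=0$. We put $m=n-1$ and fix $\zeta\in\mathbb C$. Homology and sheaves have coefficients in an arbitrary field $\mathbb F$.

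Let $\operatorname{Cyc}_\zeta(W)$ be the subgroup spanned by the components on which $\mathbf{eu}=\zeta$. The main step is to show that its elements are determined by their restrictions.

**Proposition 3.1.** *If $\xi\in\mathbb F\otimes\operatorname{Cyc}_\zeta(W)$ satisfies $\partial_{v_0}\xi=0$ for all $v_0\ne0$, then $\xi=0$.*

We use two results from topology.

- An affine variety of dimension $d$ has no homology in degrees greater than $d$ [Laz, Theorem 3.1.13].
- Let $X$ be a normal affine variety with a $\mathbb C^\times$-action having finitely many fixed points, and let $\mathbb D_X$ be its dualizing complex. Braden's hyperbolic localization theorem ([Bra]; see [Ach, §2.10] for general coefficients), applied to $\mathbb D_X$, gives
$$H_c^{-j}\bigl(X^{\rm rep},\mathbb D_X|_{X^{\rm rep}}\bigr)\simeq H_j^{\rm BM}(X^{\rm att}). \tag{3.2}$$

### 3.A. Compact cycles

Let $\mathcal Z_\zeta$ be the hypersurface $\mathbf{eu}=\zeta$ and let $R$ be its graded coordinate ring. Put
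$$\mathcal Y=\operatorname{Proj}R_{\ge0}=(\mathcal Z_\zeta\setminus\mathcal Z^{\rm rep})/\mathbb C^\times,\qquad \mathcal Y_0=\operatorname{Spec}R_0 .$$
The variety $\mathcal Y$ has dimension $2m$ and is projective over $\mathcal Y_0$. Each component $L\subset\mathcal Z_\zeta$ gives an irreducible projective subvariety $\mathbb PL\subset\mathcal Y$ of dimension $m$.

**Lemma 3.3.** *The classes $[\mathbb PL]$ are linearly independent in $H_{2m}(\mathcal Y)$.*

*Proof.* Let $\Sigma\subset\mathcal Y_0$ be the finite set of images of the fixed points. Its inverse image in $\mathcal Y$ is $\mathcal E=\bigcup_L\mathbb PL$. Above $\mathcal Y_0\setminus\Sigma$, every orbit in $\mathcal Z_\zeta$ is closed and avoids $\mathcal Z^{\rm rep}$. The proper map $\mathcal Y\to\mathcal Y_0$ is therefore bijective over this open set. In particular $\dim\mathcal Y_0\le2m$, and
$$H_{2m+1}(\mathcal Y,\mathcal E)\simeq H_{2m+1}(\mathcal Y_0,\Sigma)=0,$$
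because $\mathcal Y_0$ is affine and $\Sigma$ is finite. Hence $H_{2m}(\mathcal E)\to H_{2m}(\mathcal Y)$ is injective. The $[\mathbb PL]$ form a basis of $H_{2m}(\mathcal E)$. ∎

### 3.B. Local study

Let $\rho:\mathcal Y\to\mathcal B=\mathbb P(V)/W$ be the natural map and put $K=R\rho_!\mathbb D_{\mathcal Y}$. Since $\mathcal B$ is compact,
$$H^{-j}(\mathcal B,K)=H_j(\mathcal Y).$$

Fix a point $b=[v_0]$ of $\mathcal B$ and take the notation of Section 2. Let $g\in N$ act on $V_1$ by $\nu(g)^{-1}g$. These maps normalize $W'$ and preserve $c$. They induce an action of the cyclic group $N/W'$ on $\mathcal Z_1$, commuting with $\mathbb C^\times$. Let $X$ be the quotient, a normal affine variety over $V_1/N$.

**Lemma 3.4.** *Over a neighbourhood of $b$, the map $\rho$ is identified, by a holomorphic homeomorphism, with $X\to V_1/N$ over a neighbourhood of $0$. Moreover $\mathcal H^{-j}(K)=0$ for $j>2m$.*

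*Proof.* Choose an $N$-stable open ball $U_1\subset V_1$ about $0$ such that $v_0+U_1\subset V^\circ$ and $U=U_1/N$ embeds as an open subset of $\mathcal B$. Let $S$ be the part of the slice (2.2) lying over $U_1/W'$.

The map $S\to\rho^{-1}(U)$ is surjective. It is open, since $\mathbb C^\times\times S\to\mathcal Z_\zeta$ is étale. If $tg(v_0+v)=v_0+v'$ with $g\in W$ and $v,v'\in U_1$, then $g\in N$ and $t=\nu(g)^{-1}$, provided $U_1$ is small enough. So the fibres are the orbits of $N/W'$. This action agrees with the one defined above, as one checks on the dense open subset coming from $V^{\rm reg}\times V^*$. The first assertion follows.

The fibre of $X$ over $0$ is $X^{\rm rep}$. By base change and (3.2),
$$\mathcal H^{-j}(K)_b\simeq H_j^{\rm BM}(X^{\rm att}).$$
Since $X^{\rm att}$ is a finite quotient of $\mathcal Z_1^{\rm att}$, it has dimension $m$. This group therefore vanishes for $j>2m$. ∎

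*Proof of Proposition 3.1.* By Lemma 3.4,
$$H_{2m}(\mathcal Y)=H^0\bigl(\mathcal B,\mathcal H^{-2m}(K)\bigr).$$
In view of Lemma 3.3, it suffices to show that the section defined by $\xi$ has zero germ at every $b$. Keep the notation of the preceding proof. For each closed subset $F\subset\rho^{-1}(U)$ which is proper over $U$, there is a map $H_{2m}^{\rm BM}(F)\to H^{-2m}(U,K)$. These maps are compatible with enlarging $F$. The restriction of $[\mathbb PL]$ to $U$ is the image of the fundamental class of $\mathbb PL\cap\rho^{-1}(U)$.

The family $\mathcal C_L$ is stable under $N/W'$. Let $\bar{\mathcal C}_L\subset X\times\mathbb C$ be its reduced image. Over $U$, its fibre at $t=1$ is $\mathbb PL$. The part of $\bar{\mathcal C}_L$ over $U\times[0,1]$ is a semialgebraic chain, proper over $U$, whose boundary is the difference of the fibre cycles at $1$ and $0$. These two cycles thus have the same class in $H^{-2m}(U,K)$.

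An element of $N/W'$ acting trivially on $V_1/W'$ acts on $V_1$ through $W'$, and hence acts trivially on $\mathcal Z_1$. So $\mathcal Z_1\to X$ is étale above a dense open subset of $V_1/W'$. Every component of $\mathcal Z_1^{\rm att}$ dominates $V_1/W'$. It follows that the multiplicity of the image of such a component $L'$ in the fibre of $\bar{\mathcal C}_L$ at $0$ is exactly $a_{L,L'}$.

Write $\xi=\sum_L\xi_L[L]$. Its class over $U$ is now represented by a cycle whose coefficients are the sums $\sum_L\xi_La_{L,L'}$. These vanish, since $\partial_{v_0}\xi=0$. ∎

### 3.C. Proof of Theorem 1 and Corollary 2

For a virtual character $\alpha$ of a parabolic subgroup $W'$, let $J^W_{W',\zeta}(\alpha)$ be the part of $\operatorname{Ind}^W_{W'}\alpha$ supported on $\{\chi\mid\omega_\chi=\zeta\}$. By Frobenius reciprocity, the tower characters are obtained by applying these operators along a maximal chain, starting from the trivial group. For $W'\subset W''\subset W$ we have
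$$J^W_{W',\zeta}=\sum_\eta J^W_{W'',\zeta}\,J^{W''}_{W',\eta}.$$
So, for any proper $W'$, the operator $J^W_{W',\zeta}$ takes tower characters to sums of tower characters.

*Proof of Theorem 1.* We argue by induction on $|W|$. The case $W=1$ is clear, and otherwise we may assume $V^W=0$. The proper parabolic subgroups are then the stabilizers of nonzero vectors. By Proposition 2.3 and (1.2),
$$J^W_{W',\zeta}(\gamma_{L'})=\sum_{L\subset\mathcal Z_\zeta}a_{L,L'}\gamma_L,\qquad a_{L,L'}\in\mathbb N. \tag{3.5}$$
By induction, every tower character is therefore a sum of cellular characters.

Fix $\zeta$, and let $v_0$ and $L'$ vary. Proposition 3.1 with $\mathbb F=\mathbb F_p$ says that the vectors $(a_{L,L'})_{L\subset\mathcal Z_\zeta}$ span the whole space modulo $p$. As this holds for every prime $p$, they span over $\mathbb Z$. So each $\gamma_L$ is an integral combination of the characters (3.5). By induction, these belong to $\mathcal T$.

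Thus the $\gamma_L$ generate $\mathcal T$, and Proposition 1.5 completes the proof. ∎

*Proof of Corollary 2.* The members of a basis of a direct summand are distinct and indivisible. This gives (a) and (b). The projection of $\mathcal T$ to $\mathbb Z\operatorname{Irr}_\Gamma(W)$ has basis $(\gamma_L)_{L\ni z_\Gamma}$, which gives the criterion in (c). If there is a single such $L$, then (1.1) and (b) force $\deg L=d$, and the formulas follow. ∎

**Remark 3.6.** By Lemma 1.3 and Theorem 1, two representations of $W$ have the same Gaudin spectrum at every $v\in V^{\rm reg}$ if and only if, for every maximal chain, the elements $\omega_{W_i}$ have the same joint spectrum on them. ∎

## 4. Families and smoothness

Define the graded $\tilde{\mathbf H}$-module $\tilde\Delta(\chi)=\tilde{\mathbf H}\otimes_BV_\chi$.

**Lemma 4.1.** *If $\chi$ and $\psi$ are not linked, then $\operatorname{Hom}(\Delta(\chi),\Delta(\psi))=0$, and every graded extension between shifts of $\tilde\Delta(\chi)$ and $\tilde\Delta(\psi)$ splits.*

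*Proof.* The image of a homogeneous map $\Delta(\chi)\to\Delta(\psi)$ is torsion-free and has zero cycle. It vanishes by Lemma 1.3. The exact sequence
$$0\to\tilde\Delta(\psi)\xrightarrow{T}\tilde\Delta(\psi)\to\Delta(\psi)\to0$$
then shows that $T$ acts injectively on the graded $\operatorname{Ext}^1$ in question.

Let $i$ and $j$ be the degrees of the generators. If $i=j$, the part of degree $i$ of any extension is killed by $V$, and the extension splits. Suppose $i\ne j$. The element $\widetilde{\mathbf{eu}}=\sum x_ky_k+\omega_W$ of $\tilde{\mathbf H}$ satisfies $[\widetilde{\mathbf{eu}},h]=T\deg(h)h$ for homogeneous $h$. So $\widetilde{\mathbf{eu}}-T\deg$ is a natural endomorphism of graded modules. It acts on our two modules by $\omega_\chi-iT$ and $\omega_\psi-jT$. Their difference is a nonzero element of $\mathbb C[[T]]$ which kills $\operatorname{Ext}^1$. Hence $\operatorname{Ext}^1=0$. ∎

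*Proof of Theorem 3.* Linked characters lie in the same family, by (1.1). Conversely, let $\mathcal F$ be the linkage class of $\chi$, and suppose that some $\psi\notin\mathcal F$ lies in the family of $\chi$.

There is a graded submodule $M\subset\Delta(\psi)$ mapping onto a shift of $\mathcal L(\chi)$. As in Proposition 1.5, choose a surjection $P=\mathbf H\otimes_BE\to M$ with $E$ graded and finite-dimensional. The module $\tilde{\mathbf H}\otimes_BE$ is filtered by shifts of the modules $\tilde\Delta(\phi)$. By Lemma 4.1 it splits according to whether $\phi\in\mathcal F$. Reducing modulo $T$, we obtain $P=P_1\oplus P_2$, where $P_1$ and $P_2$ have Verma filtrations with labels in $\mathcal F$ and outside $\mathcal F$ respectively.

The map $P_1\to\Delta(\psi)$ is zero, again by Lemma 4.1. So $P_2$ maps onto a shift of $\mathcal L(\chi)$, and then so does some $\Delta(\phi)$ with $\phi\notin\mathcal F$. This forces $\phi=\chi$, a contradiction.

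If $z_\Gamma$ is smooth, its only cellular character is irreducible by Corollary 2(c). Conversely, if all the cellular characters of $\Gamma$ are irreducible, the first assertion shows that its family is a singleton. It is known that this implies smoothness (compare [BST]); we recall the argument. The localization of $\mathbf H$ at $z_\Gamma$ has a single simple module, which the nonzero idempotent $e$ cannot kill. It is therefore Morita equivalent to the local ring of $\mathcal Z$ at $z_\Gamma$. Now $\mathbf H$ has finite global dimension, being a filtered deformation of $\mathbb C[V\times V^*]\rtimes W$. So this local ring is regular. ∎

## 5. Leaves of small codimension

For $f\in Z$, choose a $W$-invariant lift $\tilde f\in\tilde{\mathbf H}$. The operator $T^{-1}[\tilde f,-]$ induces a derivation $\delta_f$ of $\mathbf H$ which kills $e$. Its restriction to $Z$ is the Poisson bracket $\{f,-\}$, which has degree $0$. The dimension of the symplectic leaf through a point is the rank of the bracket there.

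We will use the standard fact that, in characteristic zero, a derivation preserving an ideal also preserves its minimal primes.

**Lemma 5.1.** *Let $2k$ be the dimension of the leaf through $z_\Gamma$. A closed subvariety through $z_\Gamma$ whose ideal is stable under $\{f,-\}$ for all $f\in Z_{<0}$ has dimension at least $k$.*

*Proof.* Let $\mathfrak m$ be the ideal of $z_\Gamma$. The alternating form induced on $\mathfrak m/\mathfrak m^2$ pairs degree $j$ with degree $-j$. For $f\in Z_0$, the derivation $\{f,-\}$ preserves the ideal generated by $Z_{<0}$ and $Z_{>0}$, and hence preserves $\mathfrak m$. So degree $0$ lies in the kernel of the form.

The vector fields $\{f,-\}$ with $f\in Z_{<0}$ consequently span a space of dimension $k$ at $z_\Gamma$. They span a space of dimension at least $k$ at nearby smooth points of the subvariety, to which they are tangent. ∎

**Proposition 5.2.** *Assume that the leaf through $z_\Gamma$ has codimension at most $4$. For each component $L$ through $z_\Gamma$, there is $\chi_L\in\operatorname{Irr}(W)$ with $\operatorname{cyc}(\chi_L)=[L]$.*

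*Proof.* Let $\mathfrak z$ be the ideal of $L$ and put $M_0=\mathbf He/\mathfrak z\mathbf He$. Let $M$ be the double dual of $M_0$ over the central subalgebra $\mathbb C[V]^W$. Then $M\in\mathcal O$ and $\operatorname{cyc}(M)=[L]$. Let $F\subset L$ be the closed subset where the $Z$-module $M$ is not Cohen–Macaulay. A reflexive module over a regular ring is locally free in codimension two. So $F$ is empty or has dimension at most $n-3$.

Let $f\in Z_{<0}$. Then $\{f,-\}$ preserves the ideal generated by $Z_{<0}$, and hence its minimal prime $\mathfrak z$. Therefore $\delta_f$ acts on $M_0$ and on its localizations, compatibly with $\{f,-\}$. It also acts on $M$, which is the intersection, in the generic fibre, of the images of the localizations of $M_0$ at the height one primes of $\mathbb C[V]^W$.

Write $Z$ as a quotient of a polynomial ring $A$ in $r$ variables, and lift $\{f,-\}$ to $A$. The set $F$ is the support of $\bigoplus_{i>r-n}\operatorname{Ext}_A^i(M,A)$. The action of $\delta_f$ lifts to a free resolution of $M$, and so passes to these modules. By the Leibniz rule, their annihilators are stable. Thus the ideal of $F$ is stable under $\{f,-\}$.

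If $F$ were nonempty, it would contain $z_\Gamma$, since it is closed and $\mathbb C^\times$-stable. Lemma 5.1 would then give $\dim F\ge n-2$, a contradiction.

So $M$ is Cohen–Macaulay of dimension $n$, and hence free over $\mathbb C[V]$. By Lemma 1.4 it is filtered by modules $\Delta(\chi)$. Each of these has a nonzero effective cycle, and these cycles add up to $[L]$. There is therefore exactly one of them. ∎

*Proof of Theorem 4.* Proposition 5.2 says that $\langle\gamma_{L'},\chi_L\rangle=\delta_{L,L'}$, which is the first assertion.

By Theorem 1, an element of $\mathcal T$ supported on $\operatorname{Irr}_\Gamma(W)$ has the form $\sum_{L\ni z_\Gamma}b_L\gamma_L$ with $b_L\in\mathbb Z$. Its multiplicity at $\chi_L$ is $b_L$, so it is a character exactly when all $b_L\geq0$. This gives the second assertion.

If $\gamma_L$ is irreducible, it equals $\chi_L$, which is then linked only to itself. Theorem 3 shows that $z_\Gamma$ is smooth. ∎

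## 6. Examples

### 6.A. Groups of rank two

If $n=2$, Theorem 4 applies at every fixed point. For every $c$, the cellular characters are thus the minimal characters in the group generated by
$$\sum_{\omega_\chi=\zeta}\dim\ker(\omega_{W_H}-\eta\mid V_\chi)\cdot\chi .$$
Here $W_H$ runs over the pointwise stabilizers of reflecting lines, and $\zeta,\eta\in\mathbb C$.

For generic $c$, characters with the same value $\omega_\chi=\zeta$ have proportional restrictions to every $W_H$. They therefore form a single family. Its only cellular character is $\sum_{\omega_\chi=\zeta}\chi(1)\chi$ divided by the greatest common divisor of the degrees.

### 6.B. The group $G_{25}$

Let $W=G_{25}=\langle s_1,s_2,s_3\rangle$, of rank three, and let $c$ be generic. Up to conjugacy, its maximal parabolic subgroups are $G_4=\langle s_1,s_2\rangle$ and $\mu_3^2=\langle s_1,s_3\rangle$. Their nonzero tower characters are their irreducible characters.

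Let $\phi$ be the inflation of the irreducible character of degree $3$ of $G_4$ along $s_3\mapsto s_1$. Let $\sigma$ be the sum of the two irreducible characters of degree $9$, obtained by tensoring $\phi$ with $V$ and with $V^*$. These three are the only irreducible characters with $\omega_\chi=0$. Thiel [Thi] showed that they form a single family.

Each character of degree $9$ restricts to the regular character of $\mu_3^2$, and to the sum of the four nonlinear irreducible characters of $G_4$. The restrictions of $\phi$ are proper subsums of these. So the nonzero tower characters with last eigenvalue $0$ are $\sigma$ and $\sigma+\phi$.

By Theorem 1 the family has two cellular characters, which form a basis of $\mathbb Z\sigma+\mathbb Z\phi$. The character $\sigma$ is minimal and is a sum of cellular characters, so it is one of them. The other is $\phi+a\sigma$ with $a\ge0$. We have $a\le1$ because $\sigma+\phi$ is a sum of cellular characters, and $a\ne0$ by Theorem 3.

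The cellular characters are therefore $\sigma$ and $\sigma+\phi$, whereas the minimal characters are $\sigma$ and $\phi$. The first two assertions of Theorem 4 both fail in codimension $6$.

### 6.C. The group $G(4,1,4)$

Recall that $\mathbf b_\chi$ is the least $j$ such that $\chi$ occurs in $S^j(V)$. Every cellular character has a unique constituent of minimal $\mathbf b$-invariant [BR1, §12.3]. At a smooth point, its multiplicity is one.

**Proposition 6.1.** *For $W=G(4,1,4)$ and a suitable $c$, some cellular character contains its constituent of minimal $\mathbf b$-invariant at least twice.*

*Proof.* Let $(y_i)$ be the standard basis of $V$, let $v_i$ be the coordinates, and put $z_i=v_i^4$. For $a\in\{0,1,2,3\}^4$, let $e_a$ be the idempotent of the diagonal subgroup attached to the character $\operatorname{diag}(t_i)\mapsto\prod t_i^{a_i}$.

Put $q_0=q_1=\frac12$ and $q_2=q_3=-\frac12$. Choose $c$ so that $\varepsilon(s)c_s=\frac14$ for the nondiagonal reflections, and $\omega_{W_H}=\sum_aq_{a_i}e_a$ for $H=\{v_i=0\}$. The irreducible characters are indexed by quadruples of partitions $(\lambda^0,\dots,\lambda^3)$. Give the box in row $r$ and column $j$ of $\lambda^k$ the content $q_k+j-r$.

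Put $g=\sum_av^ae_a$, and let $s_{ij}$ denote a transposition. Summing over the fourth roots of unity gives
$$g^{-1}\,v_iD_{y_i}(v)\,g=X_i+\sum_{j\ne i}\frac{z_i}{z_i-z_j}s_{ij},\qquad X_i=\sum_a\Bigl(q_{a_i}-\sum_{j:\,a_j>a_i}s_{ij}\Bigr)e_a .$$
As all $z_i/z_{i+1}\to0$, these commuting operators tend to $Y_i=X_i+\sum_{j<i}s_{ij}$. Since $wX_iw^{-1}=X_{w(i)}$ for $w\in\mathfrak S_4$, the $Y_i$ and $\mathfrak S_4$ define an action of the degenerate affine Hecke algebra on each $V_\chi$.

The $Y_i$ are block triangular for the lexicographic order on $a$, with diagonal blocks $q_{a_i}+\sum_{j<i,\,a_j=a_i}s_{ij}$. Their joint eigenvalues are therefore the content words of the standard tableaux. Let $\operatorname{ch}\chi$ be the formal sum of these words. The formal characters of the simple modules of the degenerate affine Hecke algebra are linearly independent [Kle, Theorem 5.3.1]. By Lemma 1.3, every linear relation among the $\operatorname{ch}\chi$ thus holds among the $\operatorname{cyc}(\chi)$.

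Put
$$\chi=((1),(1),(1),(1)),\qquad \psi=((1^2),\emptyset,(2),\emptyset),$$
$$\psi_1=(\emptyset,\emptyset,(2),(2)),\qquad \psi_2=((1^2),(1^2),\emptyset,\emptyset).$$
Write $\mathsf p$ and $\mathsf m$ for the letters $\frac12$ and $-\frac12$. Then $\operatorname{ch}\chi$ is the shuffle square of $\mathsf{mp}+\mathsf{pm}$. Expanding this square gives
$$\operatorname{cyc}(\chi)=\operatorname{cyc}(\psi_1)+\operatorname{cyc}(\psi_2)+2\operatorname{cyc}(\psi).$$
So $\langle\gamma_L,\chi\rangle\ge2$ for every component $L$ of $\operatorname{cyc}(\psi)$.

Every constituent of $\gamma_L$ shares a Gaudin eigenvalue with $\chi$. Passing to the limit above, it shares a content word with $\chi$, so it has two boxes of content $\frac12$ and two of content $-\frac12$. A box in row $r$ of $\lambda^k$ contributes $k+4(r-1)$ to the $\mathbf b$-invariant. The first two boxes thus contribute at least $0+1$, and the other two at least $2+3$. Equality holds only for $\chi$. ∎

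## 7. Problems, questions

Theorem 1 determines the number of cellular characters and the lattice that they span. Beyond codimension $4$, it does not in general identify them inside this lattice.

**Problem 7.1.** Characterize the cellular basis of $\mathcal T$ in arbitrary codimension.

The following two questions have positive answers under the hypothesis of Theorem 4. We have not settled them in general.

**Question 7.2.** If one cellular character of $\Gamma$ is irreducible, must $z_\Gamma$ be smooth?

**Question 7.3.** Does every cellular character have a constituent of multiplicity one?
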